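\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{keylemma}[lemma]{Key Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diag}{\operatorname{diag}}

\title[A short proof of Preusser's criterion]{A short proof of Preusser's criterion for weighted Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Preusser proved that the Leavitt path algebra of a row-finite weighted graph is isomorphic to an unweighted Leavitt path algebra exactly when the graph satisfies his Condition (LPA). We give a short proof. Under the condition, the defining presentation can be rewritten directly as that of an unweighted algebra. Otherwise the algebra has an element $a$ of rank one that violates the identity $azaz'a=az'aza$, which holds for all elements of rank one in unweighted Leavitt path algebras.
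\end{abstract}

\maketitle

\section{Introduction}

The algebras $L_K(m,n)$, over which the free modules of ranks $m$ and $n$ are universally isomorphic, go back to W. Leavitt \cite{leavitt}. The Leavitt path algebras of directed graphs \cite{aap,amp} generalise $L_K(1,n)$. To reach the other values of $m$, R. Hazrat \cite{hazrat} put weights on the edges and defined the weighted Leavitt path algebras $L_K(E,w)$.

When do the weights produce a new algebra? R. Preusser \cite{preusser} showed that $L_K(E,w)$ is isomorphic to an unweighted Leavitt path algebra if and only if $(E,w)$ satisfies a graph-theoretic Condition (LPA). He also showed that simplicity, regularity and several finiteness properties each force this condition, extending results of \cite{hp,gk}. The criterion is surveyed in \cite{survey} and reappears in the recent papers \cite{dhn,gs}. We know of no proof other than the original one.

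In that proof, sufficiency is obtained from two successive changes of the graph, verified by long case distinctions. Necessity rests on two structure theorems from \cite{aas}. The first locates the ideals without nonzero idempotents in a Leavitt path algebra. The second identifies the ideal generated by the cycles without exits with a sum of possibly infinite matrix rings. A chain condition in these rings then gives a contradiction.

The proof given here needs neither the case distinctions nor the structure theorems. It has three ingredients.
\begin{enumerate}[(1)]
\item Condition (LPA) says that the source and range maps are injective on the set of edges that are weighted or lie downstream of a weighted edge.
\item If both maps are injective there, then adjoining the idempotents $e_i^*e_i$ as generators turns the presentation of $L_K(E,w)$ into that of an unweighted algebra.
\item Say that $a\neq0$ has \emph{rank one} if $xay=0$ implies $xa=0$ or $ay=0$. In an unweighted Leavitt path algebra such an element satisfies $azaz'a=az'aza$, just as a matrix of rank one does. A failure of injectivity in (1) produces an element of rank one that does not.
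\end{enumerate}
The only outside result needed is Bergman's Diamond Lemma \cite{bergman}. It is used for the basis theorem of Hazrat and Preusser \cite{hp}, of which we include a brief proof.

Several ideas are borrowed. Reversing edges and splitting vertices along the $e_i^*e_i$ are Preusser's two moves, which we perform at once. The words $p$ and $q$ of Section 6, and their use in Theorem \ref{thm:properties}, are also his \cite{gk,preusser}. Lemma \ref{lem:ultra} is the familiar passage from an ultragraph \cite{tomforde} with finite ranges to a graph. The first two steps of Proposition \ref{prop:identity} adapt the proof of the Reduction Theorem of Aranda Pino, Mart\'in Barquero, Mart\'in Gonz\'alez and Siles Molina (\cite{socle}, \cite[Theorem 2.2.11]{aas}). To our knowledge, the equivalence in (1) and the obstruction in (3) are new.

Sections 2 and 3 fix notation and define the algebras. Section 4 reformulates Condition (LPA). Section 5 shows that the condition is sufficient, and Section 6 that it is necessary. Section 7 collects the results.

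\section{Notation}

We fix a field $K$ and write $\N=\{1,2,\dots\}$. Algebras are associative and need not have an identity element.

\section{Unweighted and weighted Leavitt path algebras}

A \emph{graph} $E$ consists of a set $E^0$ of vertices, a set $E^1$ of edges, and source and range maps $s,r:E^1\to E^0$. Except in Remark \ref{rem:infinite}, graphs are \emph{row-finite}: each $s^{-1}(v)$ is finite. A \emph{weighted graph} $(E,w)$ carries in addition a map $w:E^1\to\N$. We write $w(v)$ for the largest weight of an edge in $s^{-1}(v)$, with $w(v)=0$ if $v$ is a sink.

\begin{definition}\label{def:wlpa}
The \emph{weighted Leavitt path algebra} $L_K(E,w)$ has generators $v\in E^0$ and $e_i,e_i^*$ $(e\in E^1,\ 1\le i\le w(e))$, and relations
\begin{enumerate}[(i)]
\item $uv=\delta_{uv}u$ for $u,v\in E^0$;
\item $s(e)e_i=e_i=e_ir(e)$ and $r(e)e_i^*=e_i^*=e_i^*s(e)$;
\item $\sum_{i}e_i^*f_i=\delta_{ef}r(e)$ whenever $s(e)=s(f)$;
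\item $\sum_{e\in s^{-1}(v)}e_ie_j^*=\delta_{ij}v$ for $v\in E^0$ and $1\le i,j\le w(v)$.
\end{enumerate}
Symbols $e_i,e_i^*$ with $i>w(e)$ stand for $0$. If all weights are $1$, we drop the indices and obtain the \emph{unweighted Leavitt path algebra} $L_K(E)$.
\end{definition}

The algebra $L_K(E,w)$ has a $K$-linear involution that fixes the vertices and interchanges $e_i$ and $e_i^*$. It is graded by the free abelian group on $\epsilon_1,\epsilon_2,\dots$, with $\deg v=0$ and $\deg e_i=-\deg e_i^*=\epsilon_i$. In particular $L_K(E)$ is $\Z$-graded.

A \emph{path} is a vertex (of length $0$) or a word $\mu=x_1\dots x_n$ of edges with $r(x_i)=s(x_{i+1})$ (of length $|\mu|=n$). It is \emph{closed} if $|\mu|>0$ and $s(\mu)=r(\mu)$, and this vertex is then its \emph{base}. A \emph{cycle} is a closed path whose edges have distinct sources. Two paths with the same source are \emph{comparable} if one is a prefix of the other.

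The following facts about $L_K(E)$ are immediate from the relations. We have $\mu^*(\mu\nu)=\nu$ for every path $\mu\nu$, and $\mu^*\nu=0$ unless $\mu$ and $\nu$ are comparable. Hence the monomials $\mu\nu^*$ with $r(\mu)=r(\nu)$ span $L_K(E)$.

\section{The Condition (LPA)}

Write $u\ge v$ if some path leads from $u$ to $v$, and put $T(u):=\{v\mid u\ge v\}$. Edges $e,f$ are \emph{in line} if $e=f$, $r(e)\ge s(f)$ or $r(f)\ge s(e)$. An edge $e$ is \emph{weighted} if $w(e)>1$. Let $Z$ be the union of the sets $T(r(e))$ over all weighted edges $e$.

\begin{definition}[\cite{preusser}]
\emph{Condition (LPA)} consists of four requirements on $(E,w)$.
\begin{enumerate}[({LPA}1)]
\item No vertex emits two weighted edges.
\item No vertex of $Z$ emits two edges.
\item Weighted edges $e,f$ with $T(r(e))\cap T(r(f))\ne\emptyset$ are in line.
\item A weighted edge $e$ lies on every cycle based in $T(r(e))$.
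\end{enumerate}
\end{definition}

Call an edge \emph{heavy} if it is weighted or its source lies in $Z$, and let $H$ be the set of heavy edges. These are exactly the edges of the paths that begin with a weighted edge. Thus $r(H)=Z$.

\begin{lemma}\label{lem:heavy}
Condition (LPA) holds if and only if $s$ and $r$ are both injective on $H$.
\end{lemma}

\begin{proof}
Injectivity of $s$ on $H$ is the conjunction of (LPA1) and (LPA2). Assume from now on that it holds.

Suppose $r$ is injective on $H$. Then, of two paths of heavy edges with the same range, one is a suffix of the other. Applied to paths beginning with weighted edges $e$ and $f$, this gives (LPA3). Applied to a path $\mu$ that begins with $e$ and ends at the base of a cycle $c$, and to the path $c^{|\mu|}$, it gives (LPA4).

Conversely, assume (LPA3) and (LPA4), and suppose that $e\ne f$ are heavy edges with $r(e)=r(f)$. Each is the last edge of a path beginning with a weighted edge. The two weighted edges are in line by (LPA3). So one of them, say $g$, begins both a path $\mu$ ending with $e$ and a path $\nu$ ending with $f$. Take $\mu$ and $\nu$ shortest, so that each contains $g$ only once. By (LPA2) they are comparable, say $\nu=\mu c$. Then $c$ is a closed path based at $r(e)\in T(r(g))$ that avoids $g$. A shortest such closed path is a cycle, contrary to (LPA4).
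\end{proof}

\section{Presence of Condition (LPA)}

We first note that allowing the range of an edge to be a sum of vertices produces no new algebras.

\begin{lemma}\label{lem:ultra}
Let $\sigma:Y\to U$ be a map of sets with finite fibres. For each $y\in Y$ let $\rho(y)$ be the formal sum of a finite nonempty subset of $U$. Let $A$ be the algebra presented like an unweighted Leavitt path algebra, with $U,Y,\sigma,\rho$ in place of $E^0,E^1,s,r$. Then $A\cong L_K(F)$, where $F^0=U$ and $F$ has an edge $y_u$ from $\sigma(y)$ to $u$ for each $y\in Y$ and each summand $u$ of $\rho(y)$.
\end{lemma}

\begin{proof}
In $A$ we have $(uy^*)(zu')=\delta_{yz}\delta_{uu'}u$ and $\sum_u(yu)(uy^*)=yy^*$, where $\sigma(y)=\sigma(z)$ and $u,u'$ are summands of $\rho(y),\rho(z)$ respectively. So $y_u\mapsto yu$, $y_u^*\mapsto uy^*$ defines a homomorphism $L_K(F)\to A$ fixing $U$. In $L_K(F)$ we have $y_uy_{u'}^*=0$ for $u\neq u'$. So $y\mapsto\sum_uy_u$, $y^*\mapsto\sum_uy_u^*$ defines a homomorphism $A\to L_K(F)$ fixing $U$. The two maps are mutually inverse on generators.
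\end{proof}

\begin{theorem}\label{thm:present}
If Condition (LPA) holds, then $L_K(E,w)\cong L_K(F)$ for some graph $F$.
\end{theorem}

\begin{proof}
Since no vertex emits two weighted edges, relations (iii) and (iv) amount to
\begin{gather}
e_1^*f_1=0\quad(e\ne f,\ s(e)=s(f)),\qquad \sum_{e\in s^{-1}(v)}e_ie_i^*=v\quad(1\le i\le w(v)),\label{eq:1}\\
e_ie_j^*=0\quad(i\ne j),\qquad \sum_ie_i^*e_i=r(e).\label{eq:2}
\end{gather}
Put $u_{e,i}:=e_i^*e_i$. Given (i) and (ii), the relations \eqref{eq:2} for an edge $e$ are equivalent to the following:
\begin{equation}\label{eq:3}
\begin{gathered}
\text{the $u_{e,i}$ are orthogonal idempotents with sum $r(e)$,}\\
e_iu_{e,i}=e_i,\qquad u_{e,i}e_i^*=e_i^*.
\end{gathered}
\end{equation}
Indeed, \eqref{eq:2} gives $e_i=e_i\sum_je_j^*e_j=e_iu_{e,i}$ and likewise $e_i^*=u_{e,i}e_i^*$, whence $u_{e,i}u_{e,j}=\delta_{ij}u_{e,i}$. Conversely, \eqref{eq:3} gives $e_ie_j^*=e_iu_{e,i}u_{e,j}e_j^*=0$ for $i\ne j$.

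Adjoin the $u_{e,i}$ with $e\in H$ as generators. By Lemma \ref{lem:heavy}, each $v\in Z$ is the range of exactly one heavy edge $e$. We use the relation $v=\sum_iu_{e,i}$ to eliminate the generator $v$. From now on $v\in Z$ abbreviates this sum, and $u_{e,1}$ abbreviates $r(e)$ when $e\notin H$. Put
\[
U:=(E^0\setminus Z)\sqcup\{u_{e,i}\mid e\in H,\ 1\le i\le w(e)\}.
\]
By \eqref{eq:1} and \eqref{eq:3}, the algebra $L_K(E,w)$ is presented by the generators $U,e_i,e_i^*$ and the relations
\begin{enumerate}[(a)]
\item the elements of $U$ are orthogonal idempotents;
\item $s(e)e_i=e_i=e_iu_{e,i}$ and $u_{e,i}e_i^*=e_i^*=e_i^*s(e)$;
\item $e_i^*e_i=u_{e,i}$, and $e_1^*f_1=0$ for distinct $e,f$ with $s(e)=s(f)$;
\item $\sum_{e\in s^{-1}(v)}e_ie_i^*=v$ for $v\in E^0$ and $1\le i\le w(v)$.
\end{enumerate}

This is a presentation as in Lemma \ref{lem:ultra}, with one $y\in Y$ for each pair $(e,i)$:
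\[
\begin{array}{l|cccc}
 & y & y^* & \sigma(y) & \rho(y)\\ \hline
i=1\text{ and }s(e)\notin Z & e_1 & e_1^* & s(e) & u_{e,1}\\
i>1\text{ or }s(e)\in Z & e_i^* & e_i & u_{e,i} & s(e)
\end{array}
\]
Its relations (i) and (ii) are (a) and (b). At a vertex $v\in E^0\setminus Z$, its relations (iii) and (iv) are (c) and (d) for $i=1$ and the edges in $s^{-1}(v)$. For a pair in the second row, $e$ is heavy and is the only edge of weight at least $i$ that leaves $s(e)$. The vertex $u_{e,i}$ emits only $y=e_i^*$, so (iii) and (iv) at this vertex read
\[
e_ie_i^*=s(e),\qquad e_i^*e_i=u_{e,i}.
\]
These are the remaining relations in (d) and (c), because no vertex of $Z$ emits two edges. The other elements of $U$ are sinks. Now apply Lemma \ref{lem:ultra}.
\end{proof}

\begin{example}
Let $E$ consist of two vertices $v,x$ and two edges $f,g$ from $v$ to $x$, with $w(f)=1$ and $w(g)=2$. Then $F^0=\{v,u_{g,1},u_{g,2}\}$. The generator $f_1$ gives edges $v\to u_{g,1}$ and $v\to u_{g,2}$. The generator $g_1$ gives a second edge $v\to u_{g,1}$, and $g_2^*$ gives an edge $u_{g,2}\to v$.
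\end{example}

\section{Absence of Condition (LPA)}

Regard $e_i$ as an arrow from $s(e)$ to $r(e)$, and $e_i^*$ as an arrow in the opposite direction. Paths formed from these arrows, including the vertices, are called \emph{d-paths}. At each vertex $v$ that is not a sink, choose an edge $e^v\in s^{-1}(v)$ of weight $w(v)$ and call it \emph{special}. The d-paths $e^v_i(e^v_j)^*$ and $e_1^*f_1$ are \emph{forbidden}. A \emph{nod-path} is a d-path with no forbidden subword.

\begin{theorem}[{\cite[Theorem 16]{hp}}]\label{thm:basis}
The nod-paths form a basis of $L_K(E,w)$.
\end{theorem}

\begin{proof}
We use the Diamond Lemma \cite[Theorem 1.2]{bergman} in the following form. Order words by an additive size with positive integer values on the letters. Suppose each relation has a unique largest word, that these words are distinct and of length two, and regard each relation as a rule rewriting its largest word. Suppose that, whenever two rules overlap in a word $W$, the difference of the two results is a linear combination of two-sided multiples of relations involving only words smaller than $W$. Then the irreducible words form a basis.

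Give every generator size $1$. Add $1$ to the size of $e_i$ and $e_i^*$ if $e$ is special, and another $1$ if $i=1$. Replace (i) and (ii) by the \emph{trivial rules} $s(x)x\to x$, $xr(x)\to x$, and $xy\to0$ for $r(x)\neq s(y)$, where $x,y$ are generators. Overlaps involving a trivial rule resolve at once, since each of the other relations is a combination of d-paths with a common source and a common range.

Fix a vertex $v$ with special edge $g$. Let $M$ be the matrix with entry $e_i$ in row $i\le w(v)$ and column $e\in s^{-1}(v)$, and let $M^*$ be its $*$-transpose. The relations (iv) and (iii) at $v$ are the entries of
\[
R:=MM^*-\diag(v,\dots,v),\qquad Q:=M^*M-\diag(r(e))_{e\in s^{-1}(v)}.
\]
The largest words of $R_{ij}$ and $Q_{ef}$ are the forbidden words $g_ig_j^*$ and $e_1^*f_1$. Their only overlaps are the words $W=g_ig_1^*f_1$ and their images under $*$. Up to trivial rules, $RM=MM^*M-M=MQ$. The $(i,f)$-entry of this equation reads
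\[
R_{i1}f_1-g_iQ_{gf}=\sum_{e\ne g}e_iQ_{ef}-\sum_{j>1}R_{ij}f_j .
\]
The left side is the difference of the two rewritings of $W$, and all words on the right are smaller than $W$. Applying $*$ settles the remaining overlaps.
\end{proof}

Taking all weights equal to $1$, we see that the vertices of an unweighted Leavitt path algebra are nonzero.

\begin{definition}
A nonzero element $a$ of an algebra $A$ has \emph{rank one} if, for all $x,y\in A$, the equation $xay=0$ implies $xa=0$ or $ay=0$.
\end{definition}

For square matrices over $K$ this is the usual notion. If $a$ has rank one, then clearly so does every nonzero element $xay$. Applying the definition twice gives a cancellation law:
\begin{equation}\label{eq:cancel}
\text{if $xa\ne0$ and $ay\ne0$, then $c\mapsto xcy$ is injective on $aAa$.}
\end{equation}

\begin{keylemma}\label{lem:key}
If Condition (LPA) fails, then $L:=L_K(E,w)$ contains elements $p$ and $q$ such that $p$ has rank one and distinct words in $p$ and $q$ are distinct nod-paths.
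\end{keylemma}

\begin{proof}
By Lemma \ref{lem:heavy} there are two distinct heavy edges with the same range or with the same source. In the first case call them $e$ and $f$. In the second case let $e=f$ be one of the two that is not special. Choose paths that begin with weighted edges $g$ and $h$ and end with $e$ and $f$, respectively. In each path give the first edge the index $2$ and all other edges the index $1$. Call the resulting d-paths $\pi$ and $\tau$.

A forbidden word contains a starred and an unstarred letter. The only such pair of neighbours in $o:=\pi\tau^*$ is $e_if_j^*$, and it is not forbidden. So $o$ is a nod-path with first letter $g_2$ and last letter $h_2^*$. Since $h_2^*h_2$ is not forbidden, $p:=oo^*$ is a nod-path with first letter $g_2$ and last letter $g_2^*$.

No forbidden word ends with $g_2$ or begins with $g_2^*$. Hence, with $v:=s(g)$,
\begin{equation}\label{eq:concat}
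\text{$\alpha p\beta$ is a nod-path for all nod-paths $\alpha,\beta$ with $r(\alpha)=v=s(\beta)$,}
\end{equation}
where factors of length $0$ are omitted. Suppose $xp\ne0$ and $py\ne0$. Expand the nonzero elements $xv$ and $vy$ in the basis of Theorem \ref{thm:basis}, and let $\alpha$ and $\beta$ be longest nod-paths occurring in them. Then $\alpha p\beta$ arises exactly once in the expansion of $xpy$, so $xpy\ne0$. Thus $p$ has rank one.

Obtain $q$ from $p$ by changing the first letter to $g_1$. This creates no forbidden subword. Both $p$ and $q$ end with $g_2^*$, so every word in $p$ and $q$ is a nod-path. Distinct words give distinct nod-paths because $p\neq q$ and $|p|=|q|$.
\end{proof}

We now turn to unweighted algebras.

\begin{proposition}\label{prop:identity}
Let $F$ be a graph and let $a\in A:=L_K(F)$ have rank one. Then
\[
azaz'a=az'aza\qquad\text{for all }z,z'\in A.
\]
\end{proposition}

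\begin{proof}
\emph{Step 1. There are $x,y\in A$ such that}
\begin{equation}\label{eq:b}
b:=xay=v+k_1\beta_1+\dots+k_n\beta_n,
\end{equation}
\emph{where $v$ is a vertex, $n\ge0$, $k_i\in K$, and the $\beta_i$ are closed paths based at $v$.}

Write $a$ as a combination of monomials $\alpha\beta^*$ with $|\beta|\le m$, and choose a vertex $u$ with $au\ne0$. Iterating (iv) gives $u=\sum\nu\nu^*$. Here $\nu$ runs over the paths from $u$ that have length $m$, or are shorter and end in a sink. So $a\nu\ne0$ for some such $\nu$. As $\nu$ is not a proper prefix of any $\beta$, the element $a\nu$ is a combination of distinct paths ending at $v:=r(\nu)$. Let $\alpha$ be a shortest one, with coefficient $k\neq0$. Then $k^{-1}\alpha^*a\nu$ has the form \eqref{eq:b}.

Among all expressions \eqref{eq:b}, choose one with $n$ minimal. We may assume $x=vx$ and $y=yv$. The component of degree $0$ of both $b$ and $b^2$ is $v$, so these elements are nonzero.

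\emph{Step 2. Any two paths $\mu,\nu$ starting at $v$ are comparable.}

If $n=0$, then $v=b$ has rank one. Since $\mu^*v$ and $v\nu$ are nonzero, $\mu^*\nu\ne0$, and the claim follows. Let $n>0$. The element $\mu^*\beta_i\mu$ is a closed path based at $r(\mu)$ if $\mu$ is a prefix of $\beta_i\mu$, and is $0$ otherwise. So $\mu^*b\mu$ again has the form \eqref{eq:b}. By minimality of $n$, the path $\mu$ is a prefix of $\beta_1\mu$. It is therefore a prefix of $\beta_1^j\mu$ for all $j$, and hence of $\beta_1^j$ for large $j$. The same holds for $\nu$, and again the claim follows.

\emph{Step 3. The algebra $vAv$ is commutative.}

By Step 2 no vertex of $T(v)$ emits two edges, so $\mu\mu^*=v$ for every path $\mu$ starting at $v$. The monomials $\mu\nu^*$ that span $vAv$ therefore form a group, with identity $v$ and $(\mu\nu^*)^{-1}=\nu\mu^*$. The degree embeds this group in $\Z$, since $|\mu|=|\nu|$ forces $\mu=\nu$. So the group is abelian.

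\emph{Step 4. The identity holds.}

Put $\theta(z):=xazay\in vAv$. Cancelling $x$ and $y$ from $\theta(z)b=b\theta(z)$ by \eqref{eq:cancel} gives $azayxa=ayxaza$. Consequently
\[
\theta(z)\theta(z')=x(azayxa)z'ay=x(ayxaza)z'ay=bx\,(azaz'a)\,y .
\]
The left side is symmetric in $z$ and $z'$ by Step 3. Since $bxay=b^2\neq0$, we may cancel $bx$ and $y$ by \eqref{eq:cancel}.
\end{proof}

\begin{theorem}\label{thm:absent}
If Condition (LPA) fails, then $L_K(E,w)$ is not isomorphic, even as a ring, to an unweighted Leavitt path algebra.
\end{theorem}

\begin{proof}
Take $p,q$ from Key Lemma \ref{lem:key}. If there were an isomorphism, Proposition \ref{prop:identity} with $a=z=p$ and $z'=q$ would give $p^3qp=pqp^3$. But these are distinct basis elements.
\end{proof}

\begin{remark}\label{rem:infinite}
Theorem \ref{thm:absent} also excludes the algebras $L_K(F)$ with $F$ not row-finite. In these, (iv) is imposed only at vertices emitting finitely many edges, and the paths are still linearly independent \cite[Chapter 1]{aas}. Only the choice of $\nu$ in Step 1 needs a new argument. Let $0\ne c=cu$ with $u$ a vertex, and suppose $c$ is not a combination of paths. By induction on $m$, it suffices to find an edge $e$ with $ce\neq0$. Write $c=c_0+\sum_{e\in S}c_ee^*$, where $S\subseteq s^{-1}(u)$ is finite and nonempty and $c_0$ is a combination of paths ending at $u$. If $s^{-1}(u)$ is finite or $c_0=0$, then $c$ is a finite sum of elements $cee^*$. Otherwise $cf=c_0f\ne0$ for any $f\in s^{-1}(u)\setminus S$.
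\end{remark}

The elements $p$ and $q$ also yield the other results of \cite{preusser}, essentially by the arguments given there. A graded algebra is \emph{locally finite} if its homogeneous components are finite-dimensional.

\begin{theorem}\label{thm:properties}
If Condition (LPA) fails, then $L=L_K(E,w)$ has none of the following properties: simple, graded simple, locally finite, left or right Noetherian, left or right Artinian, von Neumann regular, of finite Gelfand--Kirillov dimension.
\end{theorem}

\begin{proof}
Let $p=oo^*$ and $q$ be as in the proof of Key Lemma \ref{lem:key}, and use \eqref{eq:concat} and Theorem \ref{thm:basis}. The nonzero graded ideal $LpL$ is spanned by nod-paths containing $p$, so it contains no vertex. Hence $L$ is neither simple nor graded simple. The powers of $p$ are linearly independent of degree $0$, so $L$ is not locally finite.

The left ideal $Lpq^n$ is spanned by the nod-paths with suffix $pq^n$, and no word has two such suffixes. So the sum of the nonzero left ideals $Lpq^n$ $(n\in\N)$ is direct, which violates both chain conditions on the left. The involution transfers this to the right.

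The space $pLp$ is spanned by nod-paths of length at least $2|p|$, so $p\notin pLp$ and $L$ is not regular. Finally, $p$ and $q$ generate a free subalgebra, which has exponential growth.
\end{proof}

\section{Summary}

\begin{theorem}
For a row-finite weighted graph $(E,w)$ and a field $K$, the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $(E,w)$ satisfies Condition (LPA).
\item $L_K(E,w)$ is isomorphic to an unweighted Leavitt path algebra.
\item Every element $a\in L_K(E,w)$ of rank one satisfies $azaz'a=az'aza$ for all $z,z'\in L_K(E,w)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:present} gives (1)$\Rightarrow$(2), and Proposition \ref{prop:identity} gives (2)$\Rightarrow$(3). If (1) fails, the elements of Key Lemma \ref{lem:key} violate (3), as in Theorem \ref{thm:absent}.
\end{proof}

\begin{theorem}
A weighted Leavitt path algebra of a row-finite weighted graph that has any of the properties listed in Theorem \ref{thm:properties} is isomorphic to an unweighted Leavitt path algebra.
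\end{theorem}

\begin{proof}
Combine Theorems \ref{thm:properties} and \ref{thm:present}.
\end{proof}

\end{document}
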